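\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{question}[theorem]{\bf Question}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\eE}{{\mathcal E}}
\newcommand{\iI}{{\mathcal I}}
\newcommand{\oO}{{\mathcal O}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\discsym}{\operatorname{disc-sym}}

\title[Maximal discrete symmetry]{Manifolds of maximal discrete degree of symmetry which are not tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

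\begin{document}

\begin{abstract}
For every $n\geq 20$ we construct a closed connected smooth $n$-manifold which supports a free smooth action of $(\ZZ/r)^n$ for every natural number $r$, and which is not homotopy equivalent to a torus. This answers in the negative the question, raised by Mundet i Riera, of whether tori are the only closed connected manifolds whose discrete degree of symmetry equals their dimension. The examples are weakly Lefschetz cohomologically symplectic.

The construction combines Thompson's group $V$ with a finite complex, built from lamplighter groups, which splits into $m$ isomorphic summands for every $m$.
\end{abstract}

\maketitle

\section{Introduction}

The {\it discrete degree of symmetry} $\discsym(X)$ of a closed manifold $X$ is the largest $k$ such that $(\ZZ/r)^k$ acts effectively on $X$ for infinitely many $r$. Mundet i Riera introduced it in \cite{Mu1} as a counterpart, for finite groups, of the dimension of the largest torus acting on $X$. A closed connected $n$-manifold with an effective action of the torus $T^n$ is itself a torus. We show in this paper that the corresponding statement for finite groups is false.

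\subsection{Manifolds with maximal discrete symmetry}
The following is the second half of \cite[Question 1.1]{Mu1}; see also \cite[\S 3]{Mu2}.

\begin{question}
\label{q:main}
Let $X$ be a closed connected $n$-manifold with $\discsym(X)=n$. Must $X$ be homeomorphic to $T^n$?
\end{question}

The known results point towards a positive answer. The answer is yes if $n\leq 3$ \cite[\S 4]{Mu2}, and if $X$ is Kaehler \cite[Corollary 1.7]{Mu3}. If $X$ has a map of nonzero degree to $T^n$ and $\discsym(X)=n$, then the universal abelian cover of $X$ is acyclic, and $X$ is a torus provided $\pi_1(X)$ is virtually solvable \cite[Theorem 1.3, Corollary 1.6]{Mu1}. This was extended to weakly Lefschetz cohomologically symplectic (WLS) manifolds in \cite[Theorem 1.6]{Mu3}.

Our main result is that the answer is no, even for free smooth actions.

\begin{theorem}
\label{thm:main}
There is an infinite, finitely presented, perfect group $N$ with the following property. For every $n\geq 20$ there exists a closed connected smooth $n$-manifold $X$ such that:
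\begin{enumerate}
\item $(\ZZ/r)^n$ acts freely and smoothly on $X$ for every natural number $r$,
\item $\pi_1(X)\simeq N\times\ZZ^n$,
\item there is a map $X\to T^n$ of degree one.
\end{enumerate}
\end{theorem}

Thus every finite subgroup of $T^n$ acts freely on $X$, although $X$ is not homotopy equivalent to $T^n$. By (1), (3) and \cite[Theorem 1.3]{Mu1} we have $\discsym(X)=n$. Since $H^*(X;\ZZ)\simeq H^*(T^n;\ZZ)$, the manifold $X$ is WLS (with zero WLS class). So the hypothesis on the fundamental group cannot be removed from \cite[Corollary 1.6]{Mu1} or from \cite[Theorem 1.6]{Mu3}. The variant of Question \ref{q:main} in which $r$ runs over primes \cite[\S 4]{Mu2} has a negative answer as well.

The closest earlier examples that we know of are those of Cappell, Weinberger and Yan \cite{CWY}, which have positive discrete degree of symmetry but no circle action \cite[Theorem 1.11]{Mu1}. We do not address Question \ref{q:main} in dimensions $4\leq n\leq 19$, nor the first half of \cite[Question 1.1]{Mu1}, which asks whether $\discsym(X)\leq\dim X$.

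The group $N$ has to be rather exotic. By \cite[Theorems 1.3, 1.12]{Mu1}, every connected finite cover of a manifold $X$ satisfying (1) and (3) has acyclic universal abelian cover. A nontrivial finite group cannot act freely on an acyclic manifold, and it follows that all finite quotients of $\pi_1(X)$ are abelian.

\subsection{Infinitely divisible modules}
Theorem \ref{thm:main} rests on two results. Both involve Thompson's group $V$ and certain idempotents
$$\eps_{q,s}\in\ZZ[1/q]V,\qquad q\in\{2,3\},\quad s\geq 0,$$
defined in Section \ref{s:Thompson}. They lie in the augmentation ideal, and their traces tend to zero as $s\to\infty$. For a group $G\geq V$ we put $Q_{q,s}=\eps_{q,s}\ZZ[1/q]G$. We use modules over the spherical group ring $\Sp[G]$, that is, spectra with an action of $G$.

\begin{theorem}
\label{thm:divisible}
There exist a group $G\geq V$ of type $F_7$ and finite cell $\Sp[G]$-modules $W_1,W_2,\dots$, with cells in dimensions $0,\dots,4$, such that for every $m$:
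\begin{enumerate}
\item the wedge of $m$ copies of $W_m$ is equivalent to $W_1$,
\item for each $q\in\{2,3\}$ there is some $s$ such that $Q_{q,s}$ is a retract of $W_m[1/q]$.
\end{enumerate}
\end{theorem}

The idea of encoding geometric series and finite automata in the group ring of a lamplighter group comes from the work on the Atiyah problem by Dicks and Schick \cite{DS}, Austin \cite{Au} and Grabowski \cite{Gr}. They compute von Neumann dimensions, whereas we need actual isomorphisms, and we need them over the integers.

\subsection{Small resolutions}

\begin{theorem}
\label{thm:small}
Let $G\geq V$ be a group of type $F_7$. There exist a perfect group $N$ of type $F_7$, two embeddings $G\to N$, and elements $\rho_r\in N$ satisfying $\rho_r^r=\rho_1$ for all $r\geq1$, with the following property. Let $n\geq 1$, let $t_1,\dots,t_n$ be a basis of $\ZZ^n$, and define
$$\Gamma=N\times\ZZ^n,\qquad A_r=\la\rho_rt_1,t_2,\dots,t_n\ra,\qquad I_r=\Ker(\ZZ[A_r\backslash\Gamma]\to\ZZ).$$
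Then, for all $r,s$ and $q\in\{2,3\}$, the $\ZZ[1/q]\Gamma$-module $I_r\otimes\ZZ[1/q,e^{2\pi i/q}]$ has a projective resolution each of whose terms of degree $\leq 5$ is a direct summand of $Q'_{q,s}\oplus Q''_{q,s}$. Here $Q'_{q,s}$ and $Q''_{q,s}$ are induced from $Q_{q,s}$ along the two embeddings.
\end{theorem}

This is related to L\"uck's vanishing theorem for mapping tori \cite{Lu} and to the cheap rebuildings of Abert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG}. Markers, in the sense of symbolic dynamics, take the place of finite index subgroups.

The two theorems are combined as follows. Let $L$ be the relative $5$-skeleton of the pair $(B\Gamma,BA_r)$, and note that $BA_r=T^n$. The cover of $L$ associated to $N\times r\ZZ^n$ is independent of $r$, except for a wedge of $5$-spheres whose number grows with $r$. Theorem \ref{thm:small} allows us to cancel these spheres by modifying $L$, at the price of adding a bounded number of copies of $W_m$, for any $m$ we like. For $m=r^n$, each of them becomes a copy of $W_1$ in the cover. We obtain complexes of relative dimension $9$ whose covers are all homotopy equivalent, and we get manifolds by thickening them.

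\subsection{Contents}
Section \ref{s:Thompson} collects what we need on Thompson's group. Theorems \ref{thm:divisible} and \ref{thm:small} are proved in Sections \ref{s:divisible} and \ref{s:small}. Section \ref{s:cancel} contains the cancellation argument and the passage from modules to manifolds. Theorem \ref{thm:main} is proved in Section \ref{s:main}.

\subsection{Notation}
Modules are right modules, and $X^m$ is the sum of $m$ copies of $X$. Always $q\in\{2,3\}$ and $\Lambda=\ZZ[1/q,e^{2\pi i/q}]$. For a finite group $F$ we put $\nu_F=|F|^{-1}\sum_{g\in F}g$, and for $g$ of order $q$ we put $e_g=1-\nu_{\la g\ra}$. Type $F_k$ is preserved by extensions, by amalgams and HNN extensions along subgroups of type $F_k$, by commensurability, and by dividing out finite normal subgroups \cite{Ge}.

Maps of $\Sp[G]$-modules are taken up to homotopy. We use the following standard facts. Idempotents split. Homology detects equivalences of bounded below modules. Finitely generated projective $\ZZ[1/q]G$-modules correspond, with the same morphisms, to retracts of finite free $\Sp[G][1/q]$-modules, and likewise without inverting $q$. If $X$ is a retract of a finite cell module then $[X,Y[1/q]]=[X,Y][1/q]$. A bounded below module whose chain complex is equivalent to a finite free complex has a cell structure with the corresponding cells.

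\section{Thompson's group and its idempotents}
\label{s:Thompson}

We view $V$ as the group of right continuous bijections of $[0,1)$ with finitely many pieces, of the form $x\mapsto 2^kx+b$, where $b$ and the breakpoints are dyadic. It is simple \cite{Hi}, of type $F_\infty$ \cite{Br}, and acyclic \cite{SW}.

For a group $G$, let $V(G)$ be the semidirect product of $V$ with the group of dyadic step functions $[0,1)\to G$. This is the labelled Thompson group. {\it It is of type $F_k$ whenever $G$ is} \cite{WWZZ}, {\it and it is acyclic for every $G$} (Palmer and Wu \cite{PW}, using a theorem of Li \cite{Li}). The constant functions give an inclusion $V\times G\leq V(G)$.

Any nontrivial element of $V$ normally generates $V(G)$. Indeed, let $g_J$ be the function equal to $g$ on a proper dyadic interval $J$ and to $1$ elsewhere. All the $g_J$ are conjugate under $V$, and $g_J=g_{J'}g_{J''}$ if $J',J''$ are the halves of $J$.

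\subsection{Finite subgroups}
Let $F$ be a finite group and $\Sigma$ a nonempty finite $F$-set. A subdivision of $[0,1)$ identifies it with $\Sigma\times[0,1)$, and gives a morphism $F\to V$. The next lemma goes back to Higman \cite{Hi}.

\begin{lemma}
\label{lemma:finite}
Up to conjugacy, every morphism $F\to V$ arises in this way. Its conjugacy class only depends on which transitive $F$-sets occur in $\Sigma$.
\end{lemma}
\begin{proof}
Cut $[0,1)$ along the $F$-orbits of $0$ and of all breakpoints of elements of $F$. The group $F$ permutes the resulting intervals by affine maps, and they can be equivariantly identified with copies of $[0,1)$. Halving the intervals in one orbit replaces that orbit by two copies of itself.
\end{proof}

We call a finite subgroup of $V$ {\it semifree} if it has fixed points and acts freely on their complement. By the lemma, a semifree embedding of $F$ is unique up to conjugacy, and it extends to a semifree embedding of any finite group containing $F$.

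Let $S_{q,s}$ be the Heisenberg group generated by elements $z,x_1,y_1,\dots,x_s,y_s$ of order $q$, which commute except that $[x_i,y_i]=z$. Let $S_q=\bigcup_sS_{q,s}$, embed it in $V$ so that every $S_{q,s}$ is semifree, and define
$$\eps_{q,s}=e_z\,\nu_{\la x_1,\dots,x_s\ra}.$$
Then $\eps_{q,0}=e_z$, and $\eps_{q,s}$ is the sum of the $q$ orthogonal conjugates of $\eps_{q,s+1}$ under $\la y_{s+1}\ra$. Hence $Q_{q,s}\simeq Q_{q,s+1}^q$.

For idempotents of $\Lambda V$, write $e\preceq e'$ if $e\Lambda V$ is isomorphic to a direct summand of $e'\Lambda V$.

\begin{lemma}
\label{lemma:comparison}
Let $F\leq V$ be a finite subgroup with a fixed point, and let $g\in F$ be central of order $q$. Suppose that an idempotent $e\in e_g\Lambda F$ has $q^s$ pairwise orthogonal $F$-conjugates. Then $e\preceq\eps_{q,s}$.
\end{lemma}
\begin{proof}
Let $F\to V$ be given by the $F$-set $\Sigma=\Sigma^g\sqcup\Sigma'$. Identify $z\in S_{q,s}$ with $g$. By Lemma \ref{lemma:finite} we may replace $\Sigma'$ by $S_{q,s}\times_{\la g\ra}\Sigma'$. Letting $S_{q,s}$ act trivially on $\Sigma^g$, we get a semifree copy of $S_{q,s}$ which commutes with $F$ and in which $z=g$. We may use this copy to define $\eps=\eps_{q,s}$. If $e_1,\dots,e_{q^s}$ are the conjugates of $e$, then
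$e\Lambda V\simeq(e\eps\Lambda V)^{q^s}\simeq(\sum_ie_i)\eps\Lambda V$, which is a summand of $\eps\Lambda V$.
\end{proof}

\subsection{Markers}
Fix $s$, and let $\ell=q^{s+1}$ and $B=(\ZZ/q)^{\ell^2-1}$. Order the characters of $B$ linearly. Let $B_0,B_1,\dots$ be copies of $B$ in a group of bijections, all of whose standard generators have pairwise disjoint supports. Then $\Lambda[\bigoplus_jB_j]$ is the ring of locally constant functions of a sequence of characters $(\chi_0,\chi_1,\dots)$. The associated {\it $s$-marker} is the characteristic function $f$ of the set
$$\{\chi_0\leq\chi_j\text{ for all }0<j<\ell\}.$$
It only involves $B_0,\dots,B_{\ell-1}$.

\begin{lemma}
\label{lemma:marker-small}
Suppose that $B_0,\dots,B_{\ell-1}\leq V$. Let $g\in V$ have order $q$ and support disjoint from theirs, and suppose that all these supports do not cover $[0,1)$. Then $e_gf\preceq\eps_{q,s}$.
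\end{lemma}
\begin{proof}
Let $f_0$ be the characteristic function of $\{\chi_0<\chi_j\text{ for all }0<j<\ell\}$, and for $0<j<\ell$ let $f_j$ be that of $\{\chi_0=\chi_j\}$. Then $e_gf\Lambda V$ is a summand of $\bigoplus_{j<\ell}e_gf_j\Lambda V$.

By Lemma \ref{lemma:finite}, $g$ and the $B_j$ lie in a copy of $\la g\ra\times(B\wr\operatorname{Sym}(\ell))$ with a fixed point. There $e_gf_0$ has $\ell$ orthogonal conjugates, so $e_gf_0\preceq\eps_{q,s+1}$ by Lemma \ref{lemma:comparison}.

For $j>0$ we have $f_j=\nu_{B'}$, where $B'\leq B_0\times B_j$ is the antidiagonal. Together with $g$, the standard generators of $B'$ form $\ell^2$ elements of order $q$ with disjoint supports. They generate the base of a copy of $(\ZZ/q)\wr\operatorname{Sym}(\ell^2)$ with a fixed point, in which their product $g'$ is central. The idempotent $e_g\nu_{B'}$ is a multiple of $e_{g'}$ and has $\ell^2$ orthogonal conjugates. Hence $e_gf_j\preceq\eps_{q,2s+2}$. Finally, $Q_{q,s+1}\oplus Q_{q,2s+2}^{\ell}\simeq Q_{q,s+1}^2$ is a summand of $Q_{q,s}$.
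\end{proof}

\begin{lemma}
\label{lemma:marker-compress}
Let $\sigma$ be a group element such that $b\mapsto\sigma^{-1}b\sigma$ is the standard identification $B_j\to B_{j+1}$ for all $j$. Suppose that the subring of the group ring generated by $\sigma$ and $\Lambda[\bigoplus_jB_j]$ acts on a module $M$ by endomorphisms, and that $1-\sigma$ is injective on $M$. Then there is an exact sequence
$$0\to fM\to fM\to M/(1-\sigma)M\to0.$$
\end{lemma}
\begin{proof}
We have $(\sigma(1-f))^k=\sigma^k\prod_{i<k}(1-\sigma^{-i}f\sigma^i)$. If the last product is nonzero at a sequence $\chi$, then for each $i<k$ there is some $i<i'<i+\ell$ with $\chi_{i'}<\chi_i$. This is impossible for $k=\ell|B|$. So $u=1-\sigma(1-f)$ is invertible. The injective map $u^{-1}(1-\sigma)=1-u^{-1}\sigma f$ is the identity on $(1-f)M$. It therefore induces an injective endomorphism of $M/(1-f)M\simeq fM$ with the same cokernel.
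\end{proof}

\section{Proof of Theorem \ref{thm:divisible}}
\label{s:divisible}

We first solve the problem after inverting $q$. The two solutions are glued in Subsection \ref{ss:gluing}.

\subsection{The groups $H_q$}
Choose nonproportional irreducible polynomials $f_1=x,f_2,\dots,f_7$ in $\FF_q[x]$ with $f_i(1)=1$. Let
$$\oO=\FF_q[x,f_1^{-1},\dots,f_7^{-1}],\qquad L_q=\oO\rtimes\la f_1,\dots,f_7\ra.$$
Here $\oO$ is the ring of $S$-integers of $\FF_q(x)$ for a set $S$ of $8$ places, and $L_q$ is commensurable with the upper triangular subgroup of $\operatorname{SL}_2(\oO)$. By Bux's theorem \cite{Bu} that subgroup is of type $F_{|S|-1}$, so $L_q$ is of type $F_7$.

Let $z=z_q$ have order $q$. Define injective endomorphisms $\delta,\phi$ of $L_q\times\la z\ra$, fixing $z$ and $\la f_1,\dots,f_7\ra$, by
$$\delta(a)=(x-1)a,\qquad\phi(a)=a\,z^{a(1)}\qquad(a\in\oO).$$
Applying them to one factor at a time gives six endomorphisms of $L_q^3\times\la z\ra$. Let $H_q$ be the HNN extension with one stable letter for each. It is of type $F_7$, and $z$ is central in it. Put $R=e_z\ZZ[1/q]H_q$.

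Write $\sigma\in L_q$ for $f_1$, and $a_i=\sigma^ia_0\sigma^{-i}$ for $x^i\in\oO$. In $R$ we regard $a_i$ as the function $\omega\mapsto z^{\omega_i}$ on $(\ZZ/q)^\ZZ$. Every clopen subset of $(\ZZ/q)^\ZZ$ then gives an idempotent of $R$, for each of the three copies of $L_q$. We write $\otimes$ for products of elements coming from different copies.

In the rest of this section a {\it complex} is a complex of finitely generated projective modules in degrees $1$ and $0$, taken up to homotopy equivalence. Let $D=(R\xrightarrow{0}R)$. For combinations of complexes over $R$ with nonnegative coefficients in $\ZZ[1/q]$, we write $X\approx X'$ if $q^kX\simeq q^kX'$ for large $k$.

\begin{lemma}
\label{lemma:measure}
If $e\in R$ corresponds to a clopen subset of $((\ZZ/q)^\ZZ)^3$ of Haar measure $\alpha$, then $eR\approx\alpha R$.
\end{lemma}
\begin{proof}
Let $e$ prescribe $k\geq1$ consecutive coordinates in one copy. Then $\sum_{j<q}\phi^j(e)=\delta(e')$, where $e'$ prescribes $k-1$ consecutive coordinates. Since $\delta$ and $\phi$ are conjugations in $H_q$ which fix the other two copies, the lemma follows by induction.
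\end{proof}

\subsection{Transport along runs}
Let $R'\subset R$ be the subalgebra generated by $z$ and the last two copies of $L_q$. Suppose given finitely generated projective $R'$-modules and maps
$$Y_1\xrightarrow{\ \iota\ }Y\xrightarrow{\ o\ }Y_2,\qquad\tau:Y\to Y.$$
For an idempotent $e$ from the first copy, put $e'=\sigma e\sigma^{-1}$, $\ov e=1-e$, and $e\otimes Y=Y\otimes_{R'}eR$. Given idempotents $v,d$ from the first copy with $d,d'\leq v$, let $U(v,d;\iota)$ be the complex
\begin{align*}
(v\otimes Y)\oplus((v-d')\otimes Y_1)&\longrightarrow(v\otimes Y)\oplus((v-d)\otimes Y_2),\\
(\xi,\eta)&\longmapsto\big(\xi-(\sigma d\otimes\tau)\xi-(1\otimes\iota)\eta,\ ((v-d)\otimes o)\xi\big).
\end{align*}
One can picture $v$ as the set of vertices of a union of paths, with edges given by $\sigma d$. A vector enters through $\iota$ at the first vertex of a path, is acted on by $\tau$ along each edge, and leaves through $o$ at the last vertex.

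Let $p$ be the idempotent $\{\omega_0=0\}$, and put $U(\iota)=U(1,p;\iota)$. Denote by $[o\iota]$ the complex over $R$ induced from $o\iota:Y_1\to Y_2$.

\begin{lemma}
\label{lemma:recursion}
We have $qU(\iota)\approx U(\tau\iota)+q^{-1}(q-1)^2[o\iota]$.
\end{lemma}
\begin{proof}
Write $1=\ov p\,\ov p'+p\ov p'+p'$. The isolated vertices $\ov p\,\ov p'$ contribute a direct summand of $U(\iota)$, equivalent to $\ov p\,\ov p'\otimes[o\iota]$. In the remaining part, the component of the differential in $p\ov p'\otimes Y$ is $\xi_0-\iota\eta$, where $\xi_0$ is the corresponding component of $\xi$. Cancel the two copies of $p\ov p'\otimes Y$. The effect is that $\eta$ now enters $p'\otimes Y$ through $\sigma\otimes\tau\iota$. Since $\sigma$ conjugates $p\ov p'$ to $p'-(pp')'$, we get
$$U(\iota)\simeq(\ov p\,\ov p'\otimes[o\iota])\oplus U(p',pp';\tau\iota).$$
On the other hand, $U(\tau\iota)\simeq U(1,\delta(p);\tau\iota)$, and $\delta(p)=\{\omega_0=\omega_1\}$. The last complex splits into $q$ summands according to the value of $\omega_1$. These are permuted transitively by $\phi$, and the one with $\omega_1=0$ is $U(p',pp';\tau\iota)$. So $U(\tau\iota)\simeq U(p',pp';\tau\iota)^q$, and we conclude by Lemma \ref{lemma:measure}.
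\end{proof}

\begin{lemma}
\label{lemma:counters}
There is a complex $U$ over $R$, with $U^{q^2}$ a complex of free modules, such that:
\begin{enumerate}
\item $qU\approx U+cD$ for some positive $c\in\ZZ[1/q]$,
\item for each even $\ell\geq2$, $U$ has a direct summand $U_\ell$ with $q^\ell U_\ell\approx U_\ell+c_\ell D$, where $c_\ell=(q-1)^5q^{-\ell-3}(q^{\ell-1}-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over one copy of $L_q$, consider the matrices
$$\theta=\begin{pmatrix}\sigma p&\ov p'\\ \ov p&p\sigma^{-1}\end{pmatrix},\qquad
\theta^{-1}=\begin{pmatrix}p\sigma^{-1}&\ov p\\ \ov p'&\sigma p\end{pmatrix},\qquad
\mu=\begin{pmatrix}\ov p'&0\\0&0\end{pmatrix}.$$
So $\theta$ moves forward along a path in the first coordinate and returns in the second, and $\mu$ marks the starting position. Let $Y$ be the free $R'$-module of rank $4$ and let $\tau=\theta\otimes\theta$. Let $\iota$ be the inclusion of the image of $\mu\otimes1$, and let $o$ be the projection to the image of $1\otimes\mu$. Define $U=U(\iota)$. Using $\phi$ we see that $(\ov pR)^q$ is free, and in the same way so are the terms of $U^{q^2}$.

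The automorphism $\theta\otimes1$ commutes with $\tau$ and $1\otimes\mu$, and $\tau\iota=(\theta\otimes1)\iota(1\otimes\theta)$. Hence $U(\tau\iota)\simeq U(\iota)$. The complex $[o\iota]$ is equivalent to the zero map between the images of $\mu\otimes(1-\mu)$ and $(1-\mu)\otimes\mu$, which have the same measure. So (1) follows from Lemmas \ref{lemma:measure} and \ref{lemma:recursion}.

Now let $\ell=2k$. Let $\pi\leq\mu$ be the idempotent given, in the first coordinate, by
$$\{\omega_1\neq0,\ \ \omega_j=0\text{ for }1-k<j<1,\ \ \omega_{1-k}\neq0\}.$$
These are the first vertices of the paths with $k$ vertices, and their measure is $(q-1)^2q^{-k-1}$. The idempotents $\pi_j=\theta^j\pi\theta^{-j}$, for $0\leq j<\ell$, are orthogonal, and $\theta^\ell\pi=\pi$. The idempotent $\sum_j\pi_j\otimes\pi_j$ commutes with $\tau$, $\mu\otimes1$ and $1\otimes\mu$, so it cuts out a direct summand of the data $(Y,\tau,\iota,o)$. Let $U_\ell$ be the resulting summand of $U$.

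On this summand $\tau^\ell=1$, and both $\mu\otimes1$ and $1\otimes\mu$ equal $\pi\otimes\pi$. Hence $[o\iota]\simeq0$, and $[o\tau^j\iota]\approx(q-1)^4q^{-\ell-2}D$ for $0<j<\ell$. Applying Lemma \ref{lemma:recursion} $\ell$ times gives
$$q^\ell U_\ell\approx U_\ell+(q-1)^6q^{-\ell-3}\sum_{j=1}^{\ell-1}q^{\ell-1-j}D,$$
which is (2).
\end{proof}

\subsection{Division after inverting $q$}
Let $\wt H_q$ be the central product of $H_q$ and $S_q$ over $\la z\ra$, and let $\wt R=e_z\ZZ[1/q]\wt H_q$. For a complex $X$ over $R$ and $\alpha=j/q^s\geq0$, we give $\alpha X$ the meaning $(X\otimes_R\eps_{q,s}\wt R)^j$. Up to isomorphism this is well defined, and additive in $\alpha$ and in $X$. So every relation $\approx$, multiplied by any such $\alpha$, becomes a homotopy equivalence over $\wt R$.

\begin{lemma}
\label{lemma:local-division}
Let $\lambda=q^2(q-1)^7$ and $X_q=\lambda U+\lambda D$. For every $m$ there is a complex $X_{q,m}$ over $\wt R$ such that $X_{q,m}^m\simeq X_q$, and which has a direct summand $\gamma D$ with $\gamma>0$.
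\end{lemma}
\begin{proof}
Choose an even $\ell$ such that $q^\ell-1\in m\ZZ[1/q]$. For $\alpha>0$ and $\beta\geq0$ in $\ZZ[1/q]$ we have
$$\alpha U+\beta(q-1)U\simeq\alpha U+\beta cD,\qquad\alpha U+\beta(q^\ell-1)U_\ell\simeq\alpha U+\beta c_\ell D.$$
For $\beta\leq\alpha$ this follows from Lemma \ref{lemma:counters}, because $\beta U$ and $\beta U_\ell$ are summands of $\alpha U$. The general case follows by iteration. Hence, for small $\alpha,\beta>0$,
\begin{gather*}
X_q\simeq m\alpha(q-1)U+\beta(q^\ell-1)U_\ell+\gamma'D,\\
\gamma'=\lambda+\frac{c\lambda}{q-1}-cm\alpha-\beta c_\ell>0.
\end{gather*}
In the ring $\ZZ[1/q]/(m)$, the element $c_\ell$ is a unit times $(q-1)^6$, and $\lambda+c\lambda/(q-1)$ is a multiple of $(q-1)^6$. Every residue class contains arbitrarily small positive numbers, so we can choose $\beta$ with $\gamma'\in m\ZZ[1/q]$. Now divide the three coefficients by $m$.
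\end{proof}

\subsection{Gluing}
\label{ss:gluing}

\begin{lemma}
\label{lemma:gluing}
Let $\eE$ be a ring. Let $(e_{ij})$ and $(f_{ij})$ be full systems of $m\times m$ matrix units in $\eE[1/2]$ and $\eE[1/3]$, whose images in $\eE[1/6]$ commute. Then there is an $\eE$-module $P$ such that $P^{2m}\simeq\eE^2$, $P[1/2]\simeq e_{11}\eE[1/2]$ and $P[1/3]\simeq f_{11}\eE[1/3]$.
\end{lemma}
\begin{proof}
The element $t=\sum e_{ij}f_{ji}$ satisfies $t^2=1$ and $te_{ij}=f_{ij}t$. Let $P$ be obtained by gluing $e_{11}\eE[1/2]$ and $f_{11}\eE[1/3]$ over $\operatorname{Spec}\ZZ[1/6]$ by means of $t$. Then $P^{2m}$ is glued from two free modules of rank $2$ by means of $\operatorname{diag}(t,t^{-1})$. This is a product of elementary matrices, so it equals $g(1)$ for some $g\in\GL_2(\eE[1/6][y])$ with $g(0)=1$.

Take an integer $k$ with $k\equiv1$ modulo a high power of $3$ and $k\equiv0$ modulo a high power of $2$. By Quillen's lemma \cite[Lemma 1]{Qu}, which is stated for noncommutative algebras, $g(1)g(k)^{-1}$ comes from $\GL_2(\eE[1/2])$ and $g(k)g(0)^{-1}$ comes from $\GL_2(\eE[1/3])$. Their product is $g(1)$, so $P^{2m}$ is free.
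\end{proof}

We now define $G$. Let $C=\la z_2\ra\times\la z_3\ra$ act freely on $[0,1/2)$ and trivially on $[1/2,1)$. The elements of $V$ supported in $[0,1/2)$ and commuting with $C$ form a group $Z\simeq V(C)$, which is of type $F_\infty$. By Lemma \ref{lemma:finite}, the inclusion of $C$ extends to an embedding $S_2\times S_3\to Z$ which is semifree on finite subgroups. Let $H$ be the central product of $H_2\times H_3$ and $Z$ over $C$, and put
$$G=H*_ZV.$$
This group is of type $F_7$, and multiplication is a morphism $\wt H_2\times\wt H_3\times C\to G$.

Let $a=z_2z_3$ and $\Phi=a^2-a+1$, and let $E$ be the cone of $\Phi:\Sp[C]\to\Sp[C]$. Denote by $z'$ the element of $\{z_2,z_3\}$ other than $z_q$. After inverting $q$ we have:
\begin{enumerate}
\item[(E1)] $\Phi$ is invertible on the image of $1-e_{z_q}$,
\item[(E2)] $(1-z')\Phi=0$ on the image of $e_{z_q}$.
\end{enumerate}
Indeed, for $q=2$ the element $\Phi$ becomes respectively $z_3^2-z_3+1$, which divides $2$, and $z_3^2+z_3+1$. For $q=3$ it becomes $2-z_2$, which divides $3$, and $-z_3(1+z_2)$.

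For an $\Sp[\wt H_2]$-module $X$ and an $\Sp[\wt H_3]$-module $X'$, let $\Psi(X,X')$ be the $\Sp[G]$-module obtained from $X\wedge X'\wedge E$ by extension of scalars.

The complex $X_q$ is given by a matrix over $R$. Multiply it by a power of $q$, lift it to $\ZZ H_q$ keeping the zero entries, and let $\bX_q$ be the cone of the lift over $\Sp[\wt H_q]$. It has $\Sp[\wt H_q]$ as a wedge summand. Define
$$W_0=\Psi(\bX_2,\bX_3),\qquad\eE=\End(W_0).$$
The module $W_0$ has cells in dimensions $0,\dots,3$.

Fix $m$. A complex in degrees $1$ and $0$ is realized by a cone, and a chain map between two such complexes is realized by a map of cones. So Lemma \ref{lemma:local-division} gives a splitting
$$\bX_q[1/q]\simeq(1-e_{z_q})\bX_q[1/q]\ \vee\ \bX_{q,m}^m,$$
where $\bX_{q,m}$ realizes $X_{q,m}$. By (E1), $\Psi$ kills the first summand. We obtain full systems of matrix units in $\eE[1/2]$ and in $\eE[1/3]$. They commute in $\eE[1/6]$, because they come from different variables of $\Psi$. The projective module $P^2$ of Lemma \ref{lemma:gluing} corresponds to a retract $W_m'$ of $W_0^2$ such that $(W_m')^m\simeq W_0^2$ and
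$$W_m'[1/2]\simeq\Psi(\bX_{2,m},\bX_3)^2,\qquad W_m'[1/3]\simeq\Psi(\bX_2,\bX_{3,m})^2.$$

Because of the summand $\gamma D$, the cone of $\Phi:Q_{q,s}\to Q_{q,s}$ is a retract of $W_m'[1/q]$ for some $s$. By (E2), the endomorphism $1-z'$ of $Q_{q,s}$ factors through this cone.

Choose a finite group $F_q\geq C$ in which $z_q$ is central and lies in the normal closure of $z'$. One can take $F_2=\operatorname{SL}_2(\FF_3)$, and $F_3=S_{3,1}\rtimes\ZZ/2$ with the involution inverting $x_1$ and $y_1$. Then in $\ZZ[1/q]F_q$ we can write
$$e_{z_q}=\sum_{i=1}^b\alpha_i(1-z')\beta_i,$$
with $b$ independent of $q$, $m$ and $s$. The semifree subgroup $C\times\la x_1,\dots,x_s\ra$ of $V$ extends to a copy of $F_q\times\la x_1,\dots,x_s\ra$. Then $\alpha_i$ and $\beta_i$ commute with $\eps_{q,s}$, so the identity of $Q_{q,s}$ factors through $W_m'[1/q]^b$.

Define $W_m=(W_m'\vee\Sigma W_m')^b$. These modules satisfy (1) and (2) in Theorem \ref{thm:divisible}. The chain complex of $W_m$ is equivalent to a finite chain complex of projective modules in degrees $0,\dots,4$ whose class in $K_0(\ZZ G)$ vanishes. Hence $W_m$ is equivalent to a finite cell module with cells in these dimensions. This completes the proof.

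\section{Proof of Theorem \ref{thm:small}}
\label{s:small}

\subsection{The group $N$}
Let $V_\RR$ be the group of bijections of $\RR$ defined like those in $V$ and which are integer translations near $+\infty$ and near $-\infty$. It is obtained from $V$ by two ascending HNN extensions, so it is of type $F_\infty$. Let $\wt T$ be the group of increasing dyadic piecewise linear homeomorphisms of $\RR$ which commute with $\rho_1:x\mapsto x+1$. It is a central extension of Thompson's group $T$ by $\ZZ$, so it is of type $F_\infty$ too \cite{Br}. It acts on $V_\RR$ by conjugation, and we put
$$J=V_\RR\rtimes\wt T.$$
We regard $V$ as the subgroup of $V_\RR$ supported in $[0,1)$. Divide $[0,1)$ into $r$ standard dyadic intervals, extend this subdivision periodically, and let $\rho_r\in\wt T$ map each interval affinely to the next one. Then $\rho_r^r=\rho_1$.

Let $K=V(G\times J)$ and $N_0=K\times V$. Inside $N_0\geq V\times G\times J\times V$ we single out two commuting copies of $V^3$:
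\begin{itemize}
\item $\Delta$ is the product of the first factor, of $V\leq J$, and of the last factor;
\item $\Delta'\leq V\leq G$ is the product of the copies of $V$ supported in $[0,\frac14)$, $[\frac14,\frac12)$ and $[\frac12,\frac34)$.
\end{itemize}
Let $N_1$ be a second copy of $N_0$, and define
$$N=N_0*_{\Delta\times\Delta'}N_1,$$
where the subgroup $\Delta$ of each copy is identified with the subgroup $\Delta'$ of the other. The group $N$ is perfect and of type $F_7$, and it contains two copies of $G$. We take $\rho_r$ in $J\leq N_0$.

\subsection{Two kinds of resolutions}
We will use the following observation of Wall \cite{Wa1}. If a module has a resolution by modules $M_j$, and $P_{j,*}$ is a projective resolution of $M_j$, then it has a projective resolution with terms $\bigoplus_{i+j=k}P_{j,i}$.

Let $\Pi\geq V$ be a group. We say that a $\Lambda\Pi$-module is {\it thin} if there is a number $c$ such that, for every $s$, the module has a projective resolution whose terms of degree $\leq5$ are sums of at most $c$ modules $f\Lambda\Pi$, with $f\in\Lambda V$ an $s$-marker.

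\begin{lemma}
\label{lemma:thin}
The $\Lambda[J\times\ZZ^n]$-module $\Lambda[A_r\backslash(J\times\ZZ^n)]$ and the trivial $\Lambda V$-module $\Lambda$ are thin.
\end{lemma}
\begin{proof}
The first module is the cokernel of the injective endomorphism $1-\sigma$ of $M=\Lambda[J\times\la t_1\ra]$, where $\sigma=\rho_rt_1$ and where $t_2,\dots,t_n$ act trivially on $M$. Take $B_0\leq V_\RR$ supported in one interval of the subdivision defining $\rho_r$, and let $B_j=\sigma^{-j}B_0\sigma^j$. Lemma \ref{lemma:marker-compress} applies. The Koszul complex of $t_2,\dots,t_n$ resolves $fM$ by $2^{n-1}$ copies of $f\Lambda[J\times\ZZ^n]$ in all, and $B_0,\dots,B_{\ell-1}$ can be conjugated simultaneously into $V$. So the first module is thin.

The group $V$ is transitive on $j$-tuples of distinct dyadic points. Let $V_j$ be the stabilizer of one such tuple. The complex of tuples of distinct elements of an infinite set is acyclic, so $\Lambda$ has a resolution by the modules $\Lambda[V_j\backslash V]$, $j\geq1$. It suffices to prove that these are thin.

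Choose a short standard dyadic interval $O$ which begins at the last point of the tuple and misses the others. Let $\Theta\leq V_j$ consist of the elements fixing $O$ pointwise, so that $\Theta\simeq V_{j-1}$. Choose $\sigma\in V_j$ such that $\sigma^{-1}$ maps $O$ affinely onto its left half. Then $\sigma\Theta\sigma^{-1}\leq\Theta$, and $V_j$ is the corresponding ascending HNN extension of $\Theta$. By induction, $\Theta$ and $V_j$ are of type $F_\infty$. The Bass--Serre tree gives an exact sequence
$$0\to M\xrightarrow{1-\sigma}M\to\Lambda[V_j\backslash V]\to0,\qquad M=\Lambda[\Theta\backslash V].$$
Take $B_0$ supported in the right half of $O$. The groups $B_i=\sigma^{-i}B_0\sigma^i$, $i\geq0$, commute with $\Theta$, so Lemma \ref{lemma:marker-compress} applies again. Finally, $fM=\Lambda\otimes_{\Lambda\Theta}f\Lambda V$, and $f\Lambda V$ is a projective left $\Lambda\Theta$-module. So a free resolution of finite type of $\Lambda$ over $\Lambda\Theta$ yields a resolution of $fM$ by sums of copies of $f\Lambda V$, with multiplicities independent of $s$.
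\end{proof}

\begin{lemma}
\label{lemma:acyclic}
Let $\Pi_0$ be a normal subgroup of $\Pi$, and let $g\in\Pi_0$ have order $q$ and normally generate $\Pi_0$. Let $M$ be a $\Lambda\Pi$-module of type $FP_5$ with $H_*(\Pi_0;M)=0$. Then $M$ has a projective resolution whose terms of degree $\leq5$ are finite sums of copies of $e_g\Lambda\Pi$.
\end{lemma}
\begin{proof}
The element $g$, and hence $\Pi_0$, acts trivially on $M/Me_g\Lambda\Pi$. This quotient therefore vanishes, and there is a surjection $(e_g\Lambda\Pi)^k\to M$. Since $H_*(\Pi_0;e_g\Lambda\Pi)=0$, its kernel has vanishing homology over $\Pi_0$, and it is of type $FP_4$. Now iterate.
\end{proof}

\subsection{Conclusion of the proof}
Let $V'$ denote the last factor of $N_0$. The chain of subgroups
$$A_r\ \leq\ A_r\times V'\ \leq\ N_0\times\ZZ^n\ \leq\ \Gamma$$
filters $I_r\otimes\Lambda$ with three quotients. They are induced from the following external tensor products, in which the second factor is a module over the last factor of $N_0$ or $N_1$:
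\begin{enumerate}
\item $\Lambda[A_r\backslash(J\times\ZZ^n)]\boxtimes\Ker(\Lambda V\to\Lambda)$, over $(J\times\ZZ^n)\times V'$,
\item $\Ker(\Lambda[A_r\backslash(K\times\ZZ^n)]\to\Lambda)\boxtimes\Lambda$, over $N_0\times\ZZ^n$,
\item $\Ker(\Lambda[V^5\backslash K]\to\Lambda)\boxtimes\Lambda$, over $N_1\times\ZZ^n$.
\end{enumerate}
For (3) we have used the Bass--Serre tree of $N$, which shows that the kernel of $\Lambda[N_0\backslash N]\to\Lambda$ is induced from the kernel of $\Lambda[(\Delta\times\Delta')\backslash N_1]\to\Lambda$.

In each product, the factor written as a kernel satisfies the hypotheses of Lemma \ref{lemma:acyclic}, with $\Pi_0=V$ or $\Pi_0=K$. This is because $V$, $V^5$ and $K$ are acyclic and of type $F_7$; note that in (2) the kernel restricts to the augmentation ideal of $K$. The element $g$ can be taken in a factor of $\Delta$. The other factor of the product is thin by Lemma \ref{lemma:thin}, with markers in a different factor of $\Delta$.

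Tensor the resolutions, induce them to $\Gamma$, and assemble them. For every $s'$ we get a resolution of $I_r\otimes\Lambda$ whose terms of degree $\leq5$ are sums of a number, bounded independently of $s'$, of modules $e_gf\Lambda\Gamma$, where $f$ is an $s'$-marker. In $N$, each $\Delta$ is identified with a subgroup $\Delta'\leq V\leq G$. There $g$ and $f$ satisfy the hypotheses of Lemma \ref{lemma:marker-small}. So $e_gf\Lambda\Gamma$, as a $\ZZ[1/q]\Gamma$-module, is a summand of $(Q'_{q,s'}\oplus Q''_{q,s'})^{q-1}$. Since $Q_{q,s}$ is the sum of $q^{s'-s}$ copies of $Q_{q,s'}$, the theorem follows by taking $s'$ large.

\section{From modules to manifolds}
\label{s:cancel}

In this section $\Gamma$ is a group of type $F_7$, $A\simeq\ZZ^n$ is a subgroup, and $W$ is a finite cell $\Sp[\Gamma]$-module with cells in dimensions $5,\dots,9$. We identify a finitely generated free $\ZZ\Gamma$-module with the corresponding wedge of copies of $\Sigma^5\Sp[\Gamma]$.

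We consider spaces $Y\supset T^n$ with $\pi_1(Y)=\Gamma$, in which $T^n$ represents $A$. Let $\wt Y$ be the universal cover, and let $C(Y)$ be the cofiber of $\Sp[A\backslash\Gamma]\to\Sigma^\infty_+\wt Y$. It has a canonical map to $\iI=C(B\Gamma)$. An equivalence {\it over $\iI$} is one commuting up to homotopy with the given maps to $\iI$.

\subsection{Approximate contractions}
We say that a morphism $M\to M'$ of finitely generated $\ZZ\Gamma$-modules has {\it size $\leq c$} if its composition with any map $F\to M$ from a finitely generated free module can be factored as
$$F\to W^c\to F'\to M',$$
with $F'$ finitely generated and free. It is enough to check this for one surjection $F\to M$. Size is subadditive, and it does not increase under composition on either side.

A {\it model} is a CW pair $(B,T^n)$ with $B\simeq B\Gamma$, having finitely many cells of dimension $\leq7$. Let $P_*$ be its relative cellular chain complex over $\ZZ\Gamma$, and let $L$ be the union of $T^n$ and the cells of dimension $\leq5$. Then $\Omega=\partial P_6$ is identified with $\pi_5(L)$, and
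$$\ov P=(\Omega\to P_5\to\dots\to P_0)$$
is acyclic. A {\it $c$-contraction} is an endomorphism $h$ of $\ov P$ of degree $1$ such that $k=1-\partial h-h\partial$, viewed as an endomorphism of the sum of all the terms, has size $\leq c$.

Given $h$, we imitate the definition of Whitehead torsion. Let
$$F=P_5\oplus P_3\oplus P_1,\qquad F_0=P_4\oplus P_2\oplus P_0,$$
and define
$$u=\partial+h:F\to\Omega\oplus F_0,\qquad v=(1+h^2)^{-1}(\partial+h):\Omega\oplus F_0\to F.$$
Then $1-vu=(1+h^2)^{-1}k$, so we can choose maps $w:F\to W^c$ and $\kappa:W^c\to F$ with $vu+\kappa w=1$.

Let $\bA=C(L)\vee F_0$. Since $\Omega=\pi_5(L)$, any map from a free module to $\Omega\oplus F_0$ defines a map to $\bA$ which vanishes in $\iI$; here and below $F_0$ and $W$ are mapped to $\iI$ by zero. The map $v$ is induced by a map $\bA\to F$, because the inclusion $\Omega\to P_5$ is induced by the collapse $C(L)\to P_5$. Hence $(u,w):F\to\bA\vee W^c$ is split injective. Let $M(h,w)$ be its cokernel. It inherits a unique map to $\iI$.

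\begin{lemma}
\label{lemma:cancellation}
Let $h,h'$ be $c$-contractions for two models, with choices $w,w'$ as above. Then $M(h,w)\vee W^{4c}$ and $M(h',w')\vee W^{4c}$ are equivalent over $\iI$.
\end{lemma}
\begin{proof}
Suppose first that the models coincide. Write $\equiv_j$ for equality up to a map of size $\leq jc$. We have $\partial hh'\partial\equiv_21-h\partial-\partial h'$. Therefore
$$(\partial+h)(1+hh')(\partial+h')\equiv_2\theta,$$
where $\theta$ is the identity plus terms of degrees $2$ and $4$. Multiplying on the left by $\partial+h$ gives
$$\psi u'\equiv_3u\theta,\qquad\text{where }\psi=(1+h^2)(1+hh').$$
Here $\theta$ is an automorphism of $F$. The automorphism $\psi$ of $\Omega\oplus F_0$ is the identity on $\Omega$, so it is realized by an automorphism of $\bA$ over $\iI$. Replacing $(u,w)$ by $(u\theta,w\theta)$ and $(u',w')$ by $(\psi u',w')$, which does not change the cokernels, we may assume that $u'-u=yx$, where $x:F\to W^{3c}$ and where $y:W^{3c}\to\bA$ vanishes in $\iI$.

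Consider the two maps
$$(u,w,w',x),\ (u',w,w',x):F\to\bA\vee W^{5c}.$$
They differ by the automorphism of the target defined by $y$. Since $(u,w)$ is split injective, $(w',x)$ factors through it, so the cokernel of the first map is $M(h,w)\vee W^{4c}$. Likewise, the cokernel of the second is $M(h',w')\vee W^{4c}$. All these identifications are over $\iI$.

In general, any two models are subcomplexes of a third one, namely a mapping cylinder relative to $T^n$. So let $B\subset B''$ be models. The quotient $D=P''/P$ is contractible, so $P''\simeq P\oplus D$ as complexes. Extend $h$ by an exact contraction of $D$, and extend $w$ by zero, to get $h''$ and $w''$. The map $F''/F\to\bA''/\bA$ induced by $u''$ is an isomorphism in homology, because the contraction of $D$ is exact. Hence $M(h,w)\to M(h'',w'')$ is an equivalence over $\iI$, and we are reduced to the previous case.
\end{proof}

\subsection{Realization by complexes}
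Call $Y\supset T^n$ {\it admissible} if $\wt Y$ is $4$-connected and $Y$ is obtained from $T^n$ by attaching finitely many cells of dimension $\leq9$.

\begin{lemma}
\label{lemma:realization}
\begin{enumerate}
\item There is an admissible $Y$ such that $C(Y)$ is equivalent over $\iI$ to $M(h,w)\vee W^{4c}$.
\item If $Y,Y'$ are admissible and $C(Y),C(Y')$ are equivalent over $\iI$, then $Y$ and $Y'$ are homotopy equivalent relative to $T^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module in (1) is obtained from $C(L)$ by attaching cells of dimensions $5,\dots,9$. Suppose that some of them have been realized by $Y$. The attaching map of the next cell, together with the extension over that cell of the map to $\iI$, is an element of $\pi_i$ of the fiber of $C(Y)\to\iI$, with $4\leq i\leq8$. This group is $\pi_i^s(\wt Y)$. By Freudenthal's theorem the element comes from $\pi_i(Y)$, so the cell can be attached to $Y$.

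For (2), note that $\Sigma_+^\infty\wt Y$ is the homotopy pullback of $C(Y)\to\iI\leftarrow\Sp$. So we have an equivalence $\Sigma_+^\infty\wt Y\to\Sigma_+^\infty\wt Y'$ over $\Sp$ and under $\Sp[A\backslash\Gamma]$. Its adjoint is an equivariant map from $\wt Y$ to the fiber $\mathcal Q$ of $\Omega^\infty\Sigma_+^\infty\wt Y'\to\Omega^\infty\Sp$ over $1$, which is the canonical one on the preimage of $T^n$. By Freudenthal's theorem, $\wt Y'\to\mathcal Q$ is $9$-connected. So our map lifts, relative to the preimage of $T^n$, to an equivariant map $\wt Y\to\wt Y'$. This is a homology isomorphism of simply connected spaces, and (2) follows.
\end{proof}

\subsection{Thickenings}
A {\it thickening} of an admissible $Y$ is a smooth $(n+1)$-manifold $Z$, obtained from $T^n\times[0,1]$ by attaching handles of index $\leq9$ away from $T^n\times\{0\}$, which is homotopy equivalent to $Y$ relative to $T^n\times\{0\}$, and over which the standard stable framing of $T^n\times[0,1]$ extends. Let $\partial_+Z$ be the rest of its boundary. The following is a relative form of the existence and uniqueness of stable thickenings \cite{Wa2}.

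\begin{lemma}
\label{lemma:thickening}
Let $n\geq19$. Every admissible $Y$ has a thickening $Z$. The manifold $\partial_+Z$ is connected and has fundamental group $\Gamma$, and the diffeomorphism type of $\partial_+Z\times S^1$ only depends on the homotopy type of $Y$ relative to $T^n$.
\end{lemma}
\begin{proof}
We build $Z$ one cell at a time. At each stage $Z$ is obtained from $\partial_+Z$ by attaching handles of index $\geq11$, so $(Z,\partial_+Z)$ is $10$-connected. The next attaching map can thus be deformed to an embedded sphere in $\partial_+Z$. Its normal bundle is in the stable range, so it has a trivialization for which the stable framing extends over the new handle. This proves the first two claims.

Let $Z\to Z'$ be a homotopy equivalence of thickenings relative to $T^n$. The framings cover it by a stable isomorphism of tangent bundles, which destabilizes because the handles have index $\leq9$. By the Smale--Hirsch theorem, the map is homotopic to an immersion, relative to a collar of $T^n$. Since $2\cdot9<n+1$, we may assume that it embeds the union of the collar and the cores of the handles. Shrinking $Z$, we get an embedding $Z\subset Z'$ which is a homotopy equivalence. The region between $\partial_+Z$ and $\partial_+Z'$ has fundamental group $\Gamma$ by general position, and it is an $h$-cobordism by excision and duality. Its product with $S^1$ has zero Whitehead torsion, so the $s$-cobordism theorem applies.
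\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{s:main}

Let $n\geq19$. We construct a manifold of dimension $n+1$. Take $G$ and $W_m$ from Theorem \ref{thm:divisible}, and then $N$, $\Gamma$ and $A_r$ from Theorem \ref{thm:small}. Let $W(r)$ be the wedge of the two $\Sp[\Gamma]$-modules induced from $\Sigma^5W_{r^n}$ along the two embeddings of $G$. Choose a model $B(r)$ for $(\Gamma,A_r)$.

\begin{lemma}
\label{lemma:contraction}
The model $B(r)$ has a $12$-contraction $h_r$ with respect to $W(r)$.
\end{lemma}
\begin{proof}
The homology of $P_*$ is $I_r$, placed in degree $1$. Fix $q$, and choose $s$ such that $Q'_{q,s}\oplus Q''_{q,s}$, placed in dimension $5$, is a retract of $W(r)[1/q]$. The complex $P_*[1/q]$ is a retract of $P_*\otimes\Lambda$, which is homotopy equivalent to the shift of the resolution in Theorem \ref{thm:small}. So the identity of $P_*[1/q]$ is homotopic to a chain map which vanishes in degree $0$ and factors through $W(r)[1/q]$ in each of the degrees $1,\dots,6$.

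Clearing denominators, we find a power $d_q$ of $q$ and maps $h^{(q)}:P_i\to P_{i+1}$, for $i\leq6$, such that $d_q-\partial h^{(q)}-h^{(q)}\partial$ has size $\leq6$ on $\bigoplus_{i\leq6}P_i$. Choose integers with $b_2d_2+b_3d_3=1$, and let $h=b_2h^{(2)}+b_3h^{(3)}$. Then $k=1-\partial h-h\partial$ has size $\leq12$.

Define $h_r$ to be $h$ in degrees $\leq4$, to be $\partial h:P_5\to\Omega$ in degree $5$, and to be zero on $\Omega$. The surjection $\bigoplus_{i\leq6}P_i\to\ov P$, given by $\partial$ on $P_6$, intertwines $k$ with $1-\partial h_r-h_r\partial$. So the latter has size $\leq12$.
\end{proof}

Choose $w_r$ for $h_r$ as in Section \ref{s:cancel}. By Lemma \ref{lemma:realization} there is an admissible complex $Y_r$ for $(\Gamma,A_r)$ with
$$C(Y_r)\simeq M(h_r,w_r)\vee W(r)^{48}\qquad\text{over }\iI.$$

Now restrict everything to the subgroup $\Gamma_r=N\times r\ZZ^n$. We identify $\Gamma_r$ with $\Gamma$ by the identity on $N$ and by $t_i^r\mapsto t_i$. Since $\rho_r^r=\rho_1$, this identifies $A_r\cap\Gamma_r$ with $A_1$. The group $A_r$ surjects onto $\Gamma/\Gamma_r$, so the preimage of $T^n$ in the corresponding cover is connected, and the cover of $B(r)$ is a model for $(\Gamma,A_1)$.

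Since $W(r)$ is induced from $N$ and $\ZZ^n$ is central, the restriction of $W(r)$ to $\Gamma_r\simeq\Gamma$ is $W(r)^{r^n}$. By Theorem \ref{thm:divisible} this is equivalent to $W(1)$. Consequently, $h_r$ restricts to a $12$-contraction with respect to $W(1)$. Let $\widehat Y_r$ be the cover of $Y_r$ associated to $\Gamma_r$. Lemma \ref{lemma:cancellation} shows that $C(\widehat Y_r)$ and $C(Y_1)$ are equivalent over $\iI$. By Lemma \ref{lemma:realization}, $\widehat Y_r$ and $Y_1$ are homotopy equivalent relative to $T^n$.

Let $Z_r$ be a thickening of $Y_r$, and define
$$X=\partial_+Z_1\times S^1.$$
The cover $\widehat Z_r$ of $Z_r$ associated to $\Gamma_r$ is a thickening of $\widehat Y_r$. So, by Lemma \ref{lemma:thickening}, $X$ is diffeomorphic to $\partial_+\widehat Z_r\times S^1$ for every $r$. The group $(\ZZ/r)^n=\Gamma/\Gamma_r$ acts freely on the first factor by deck transformations, and $\ZZ/r$ acts freely on the second by rotations. Hence $(\ZZ/r)^{n+1}$ acts freely and smoothly on the $(n+1)$-manifold $X$.

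By Lemma \ref{lemma:thickening} we have $\pi_1(X)\simeq N\times\ZZ^{n+1}$, and $N$ is infinite because it contains $V$. Finally, the projection $\Gamma\to\ZZ^n$ restricts to an isomorphism on $A_1$, so it is induced by a retraction $Z_1\to T^n$. Since $Z_1$ is an oriented cobordism between $T^n$ and $\partial_+Z_1$, the restriction $\partial_+Z_1\to T^n$ has degree one. Its product with the identity of $S^1$ is a map $X\to T^{n+1}$ of degree one. The proof of Theorem \ref{thm:main} is complete.

\end{document}
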